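# Lack of self-averaging of the susceptibility and of its maximum in the 3D random-field Ising model: a rigorous study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bimodal random-field Ising model on $N=L^d$ sites, $d\ge3$. Long-range order is shown to imply, at every disorder strength, a mean susceptibility of order $N^{1/2}$ and a failure of self-averaging. With wired boundary conditions, the relative variance of the susceptibility is of exact order $N^{1/2}$ throughout the ordered phase. We then compare the two ways of averaging the susceptibility peak on the torus, above a small cutoff temperature. The maximum of the averaged curve is of order $N^{1/2}$. The average of the sample maxima is of order $N$, and their relative variance stays bounded away from zero and infinity. The results on the peak hold at any disorder strength $\Delta<2d$ for which the low-temperature phase has two regularity properties, and we prove these properties for weak disorder.

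## I. Introduction

The random-field Ising model (RFIM) [1] is the basic example of a ferromagnet with quenched disorder coupled to its order parameter. On $\Lambda=\{1,\dots,L\}^d$, with $d\ge3$ and $N=L^d$, the bimodal model has the Hamiltonian

$$
\mathcal H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y-\Delta\sum_{x\in\Lambda}\varepsilon_x\sigma_x , \tag{1}
$$

where $\sigma_x=\pm1$, $\Delta>0$, and the $\varepsilon_x$ are independent fair signs. The boundary conditions are periodic or *wired*. In the wired case all exterior neighbours of $\Lambda$ equal one additional spin, which is summed over and carries no field. We write $\langle\cdot\rangle$ and $[\,\cdot\,]$ for thermal and disorder averages. With $\beta=1/T$ and $m=N^{-1}\sum_{x\in\Lambda}\sigma_x$, set

$$
\chi(T)=\beta N\big(\langle m^2\rangle-\langle m\rangle^2\big),\qquad R_Q=\frac{[Q^2]-[Q]^2}{[Q]^2}. \tag{2}
$$

A quantity $Q$ is self-averaging if $R_Q\to0$ as $L\to\infty$.

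Fytas and Malakis [2] simulated $d=3$, $\Delta=2$ for $L\le20$. They found that the mean $[\chi^*]$ of the sample maxima behaves differently from the maximum $[\chi]^*$ of the mean curve, and they estimated $R_{\chi^*}\to0.57$. Their later study up to $L=32$ [3] gave $0.64(9)$, together with $[\chi]^*\sim L^{1.49(2)}$. Related evidence on sample-to-sample fluctuations appears in Refs. [4,5]. Dayan, Schwartz and Young [6] argued heuristically that rare samples with two competing states destroy self-averaging in the whole ordered phase. The free-energy difference between these states was analysed in mean-field models in Ref. [7].

On the rigorous side, order at weak disorder is established [8–10]. For Gaussian fields one also has the Schwartz–Soffer upper bound on $[\chi]$ [11] and the self-averaging of the overlap [12]. We know of no proof that $\chi$ or $\chi^*$ fails to self-average in the short-range model.

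We give such proofs here. Theorem 1 establishes the fixed-temperature prediction of Ref. [6] without any smallness assumption on $\Delta$ or $T$. Theorem 2 gives

$$
[\chi]^*\asymp L^{d/2},\qquad [\chi^*]\asymp L^{d},\qquad R_{\chi^*}\asymp1
$$

under two explicit hypotheses on the low-temperature phase. Theorem 3 verifies them at weak disorder. The mechanism is that a positive fraction of the samples reverse their magnetization as $T$ varies, while another positive fraction never do.

Section II develops the tools. Section III contains the theorems and their proofs, and Section IV describes what remains open.

## II. Analytical techniques

Let $\mu$ denote the Gibbs measure, $\langle f;g\rangle$ the thermal covariance, and $\mathbb P$ the law of $\varepsilon$. Positive constants $c,C$ do not depend on $L$, which is taken large. We write $a\asymp b$ for $cb\le a\le Cb$.

The FKG inequality [13] gives $\langle f;g\rangle\ge0$ for increasing $f,g$. In particular, $\langle g\rangle$ increases with the fields and the boundary spins. For functions of $\varepsilon$ we use the Harris, Efron–Stein and McDiarmid inequalities [14].

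### A. Changing a single field

For a function $u(\varepsilon)$, let $D_xu=u|_{\varepsilon_x=1}-u|_{\varepsilon_x=-1}$. Put $\kappa=e^{4\beta\Delta}$.

**Lemma 1.** *Let $f,g$ be increasing functions of the spins. The following hold also in the presence of an additional uniform field.*

*(a) For either value of $\varepsilon_x$,*
$$\tfrac12(1-\kappa^{-1})\langle\sigma_x;g\rangle\le D_x\langle g\rangle\le\tfrac12\kappa\langle\sigma_x;g\rangle .$$
*If $\varepsilon_x=-1$ and $\langle\sigma_x\rangle\ge0$, then $D_x\langle g\rangle\le\langle\sigma_x;g\rangle$.*

*(b) Reversing one $\varepsilon_y$ changes $\langle f;g\rangle$ by at most a factor $\kappa$.*

*Proof.* (a) Let $p_\pm=\mu(\sigma_x=1)$ for $\varepsilon_x=\pm1$. The corresponding odds have ratio $\kappa$, so $p_+-p_-=(1-\kappa^{-1})p_+(1-p_-)$. The number
$$\delta=\langle g\mid\sigma_x=1\rangle-\langle g\mid\sigma_x=-1\rangle\ge0$$
does not depend on $\varepsilon_x$. We have $D_x\langle g\rangle=(p_+-p_-)\delta$ and $\langle\sigma_x;g\rangle=2p_\pm(1-p_\pm)\delta$. Both $p_+/p_-$ and $(1-p_-)/(1-p_+)$ lie in $[1,\kappa]$, and $p_+/p_-\le2$ if $p_-\ge\frac12$. This gives (a).

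(b) Conditioning on $\sigma_y$, with $p=\mu(\sigma_y=1)$, gives
$$\langle f;g\rangle=p\,a_1+(1-p)a_2+p(1-p)a_3 .$$
The $a_i$ are nonnegative and independent of $\varepsilon_y$. Each of the three prefactors changes by at most a factor $\kappa$. ∎

Let $[\,\cdot\,]_s$ be the average over independent signs of mean $s$, and put $Y=\sum_x\varepsilon_x$. The density $\prod_x(1+s\varepsilon_x)$ has second moment at most $e^{Ns^2}$. Hence

$$
\frac{d}{ds}[u]_s=\frac12\sum_x[D_xu]_s,\qquad \frac12\sum_x[D_xu]=[uY],\qquad |[u]_s|\le e^{Ns^2/2}[u^2]^{1/2}. \tag{3}
$$

Since $\chi=\beta\sum_x\langle\sigma_x;m\rangle$, Lemma 1 yields

$$
\frac{4\beta}{\kappa}\frac{d}{ds}[\langle m\rangle]_s\le[\chi]_s\le\Gamma\frac{d}{ds}[\langle m\rangle]_s,\qquad \Gamma=\frac{4\beta}{1-\kappa^{-1}}\le4\beta+\frac1\Delta . \tag{4}
$$

At $s=0$ we obtain a bimodal form of the bound of Ref. [11]:

$$
[\chi]\le\Gamma\,[\langle m\rangle Y]\le\Gamma\sqrt N\,[\langle m\rangle^2]^{1/2}. \tag{5}
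$$

In particular $[\langle m;m\rangle]=O(N^{-1/2})$.

The next lemma combines free-energy fluctuations and convexity, in the spirit of Aizenman and Wehr [15], with a comparison of derivatives as in Ref. [16].

**Lemma 2.** *For $k>0$ and $s=\Gamma k/\sqrt N\le1$, we have $[\langle m\rangle]_s\ge[\,|\langle m\rangle|\,]-\Delta/k$.*

*Proof.* Add a uniform field $H$. Let $F_H$ be the logarithm of the partition function and $\varphi(H,s)=[\langle m\rangle_H]_s$. By (4), $\partial_H\varphi\le\Gamma\partial_s\varphi$, so $\varphi(0,\Gamma H)\ge\varphi(H,0)$.

Convexity in $H$ gives
$$\max(F_H,F_{-H})\ge F_0+\beta NH|\langle m\rangle| .$$
By symmetry $[F_H]=[F_{-H}]$, and Efron–Stein bounds both variances by $\beta^2\Delta^2N$. The mean of the maximum is therefore at most
$$[F_H]+\beta\Delta\sqrt N\le[F_0]+\beta NH\varphi(H,0)+\beta\Delta\sqrt N,$$
where we used convexity again. Take $H=k/\sqrt N$. ∎

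### B. Locked spins

We now construct a function of the disorder that is correlated with the magnetization at one temperature and almost uncorrelated with it at a much lower one.

Work on the torus, assume $\Delta<2d$, and fix an odd integer $n>6d/\Delta$. Let $B_x$ be the cube of side $n$ centred at $x$. Let $I_x$ be the indicator that $\varepsilon=1$ on $B_x\setminus\{x\}$, and define

$$W=\sum_x\varepsilon_xI_x .$$

The summands are centred, and those with disjoint cubes are independent. Thus $[W^2]\le(2n)^dN$.

**Lemma 3.** *(a) For every $\beta$ there is $c(\beta)>0$ such that $[\langle m\rangle W]\ge c(\beta)[\chi]$.*

*(b) There are $C,\gamma>0$, depending only on $d$ and $\Delta$, such that $[\langle m\rangle W]\le n^d+Ce^{-\gamma\beta}\sqrt N$ for all sufficiently large $\beta$.*

*Proof.* We have $[\langle m\rangle W]=\frac12\sum_x[I_xD_x\langle m\rangle]$. By Lemma 1, this is at least
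$$\tfrac14(1-\kappa^{-1})(2\kappa)^{-n^d}\sum_x[\langle\sigma_x;m\rangle],$$
which proves (a).

For (b), suppose that $I_x=1$ and $\varepsilon_x=-1$, and impose minus boundary conditions on $B=B_x$. Write $\partial A$ for the edge boundary of a set $A$. Relative to the all-plus configuration, a configuration whose minus set $K\subset B$ contains $x$ has energy

$$E(K)=2\big(|\partial(B\setminus K)|-|\partial B|\big)+2\Delta(|K|-2).$$

This energy is always positive:

- For $|K|=1$ it equals $4d-2\Delta$.
- For $|K|=2$ it is at least $2(2d-2)$.
- For $|K|\ge3$, count the lattice lines meeting a set $A\subset B$. This gives $|\partial A|\ge2d|A|/n$, with equality for $A=B$. Hence $E(K)\ge2(\Delta-2d/n)|K|-4\Delta\ge2\Delta-12d/n>0$.

Let $\gamma=\min_KE(K)$ and $\rho=2^{n^d+1}e^{-\gamma\beta}$, and take $\beta\ge1$ so large that $\rho\le1$. Let $q$ be the conditional expectation of $\sigma_x$ given the spins outside $B$. It depends only on the set $B'$ of exterior neighbours of $B$. By FKG, $1-\rho\le q\le1$, so $\frac\rho2\sum_{y\in B'}\sigma_y-q$ is an increasing function.

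Split $m=m_{\rm in}+m_{\rm out}$ into the contributions from $B$ and its complement. Since $\langle\sigma_x\rangle\ge0$, Lemma 1(a) and FKG give

$$D_x\langle m\rangle\le\langle\sigma_x;m\rangle\le\frac{n^d}N+\langle q;m_{\rm out}\rangle\le\frac{n^d}N+\frac\rho2\sum_{y\in B'}\langle\sigma_y;m\rangle .$$

Neither $I_x$ nor $D_x\langle m\rangle$ depends on $\varepsilon_x$, so $\frac12[I_xD_x\langle m\rangle]=[I_x\mathbf 1_{\varepsilon_x=-1}D_x\langle m\rangle]$. Summing over $x$ gives
$$[\langle m\rangle W]\le n^d+d\,n^{d-1}\rho\,[\chi]/\beta .$$
Now apply (5). ∎

### C. Contours in weak fields

The following estimate is needed only for Theorem 3. It adapts to the torus, and to restricted ensembles, the coarse graining of Refs. [17,18] and the field-reversal argument of Ding and Zhuang [9].

Fix $C_0=C_0(d)$. Let $\mathcal A_n(x)$ be the family of subsets $A$ of the torus such that:

- $|A|\le N/2$ and $|\partial A|=n\ge1$;
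- some lattice walk from $x$ of length at most $C_0n$ visits an endpoint of every bond of $\partial A$.

A superscript $A$ denotes reversal of the signs in $A$. A bond is *broken* if its two spins differ. For a nonempty set $\Xi$ of configurations, let $E_n(x)$ consist of those $\sigma\in\Xi$ for which some $A\in\mathcal A_n(x)$ has all bonds of $\partial A$ broken and satisfies $\sigma^A\in\Xi$.

**Lemma 4.** *For every $\delta>0$ there are $\Delta_0,T_1>0$, depending only on $d$, $C_0$ and $\delta$, such that*
$$[\mu(E_n(x)\mid\Xi)]\le\delta e^{-n^{1/4}}\qquad(\Delta\le\Delta_0,\ T\le T_1).$$

*Proof.* Let $Z(\varepsilon)$ be the partition function restricted to $\Xi$, and put $X_A=\ln Z(\varepsilon^A)-\ln Z(\varepsilon)$. Given the signs outside $A\triangle A'$, the difference $X_A-X_{A'}$ has mean zero by symmetry. Each sign changes it by at most $4\beta\Delta$. McDiarmid's inequality gives

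$$
\mathbb P(|X_A-X_{A'}|>t)\le2\exp\Big(-\frac{t^2}{8\beta^2\Delta^2|A\triangle A'|}\Big). \tag{6}
$$

*Coarse graining.* Let $\ell$ run over the powers of two up to $\min(n^{1/(d-1)},L/4)$, and call the largest one $\ell_*$. For each $\ell$, partition the torus into a grid of boxes with sides in $[\ell,2\ell)$. Let $A_\ell$ be the union of the boxes more than half filled by $A$. Thus $A_1=A$, and we set $A_{2\ell_*}=\emptyset$.

In a box $Q$ with sides at most $4\ell$, the isoperimetric inequality bounds $\min(|A\cap Q|,|Q\setminus A|)$ by $C\ell$ times the number of bonds of $\partial A$ inside $Q$. Applied to single boxes, it gives $|A\triangle A_\ell|\le Cn\ell$. The isoperimetric inequality on the torus gives $|A|\le Cn\ell_*$. Therefore $|A_\ell\triangle A_{2\ell}|\le Cn\ell$ at every level.

*Counting.* Call two adjacent boxes a mixed pair if exactly one belongs to $A_\ell$. Their union contains at least $c\ell^{d-1}$ bonds of $\partial A$, so there are at most $k=\lceil Cn\ell^{1-d}\rceil$ mixed pairs. These pairs determine $A_\ell$ up to complementation.

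Encode each mixed pair by a point of the walk lying in it and one of $2d$ directions. List the points in the order of the walk. Their successive displacements have total length at most $C_0n$. The number of possible sets $A_\ell$ is consequently at most

$$2\sum_{j\le k}(2d)^j2^{dj}\binom{C_0n+dj}{dj}\le e^{Cn\ell^{1-d}\ln(2\ell)}\le e^{C'n\ell^{-3/2}} .$$

Here we used $d\ge3$. In particular $|\mathcal A_n(x)|\le e^{Cn}$.

*Chaining.* Apply (6) to every possible pair $(A_\ell,A_{2\ell})$, with $t=\beta n\ell^{-1/4}/7$. Each probability is at most $2\exp(-cn\ell^{-3/2}/\Delta^2)$, which dominates the number of pairs when $\Delta$ is small. Since $\sum_\ell\ell^{-1/4}<7$ and $n\ell^{-3/2}\ge n^{1/4}$,

$$\mathbb P\Big(\max_{A\in\mathcal A_n(x)}|X_A|>\beta n\Big)\le Ce^{-cn^{1/4}/\Delta^2}.$$

Finally, reversing both spins and fields in $A$ lowers the energy by $2n$ when all bonds of $\partial A$ are broken. The contribution of $A$ to $\mu(E_n(x)\mid\Xi)$ is thus at most $e^{-2\beta n+X_A}$. Hence
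$$[\mu(E_n(x)\mid\Xi)]\le e^{(C-\beta)n}+Ce^{-cn^{1/4}/\Delta^2},$$
and the lemma follows. ∎

## III. Averages of the susceptibility and its peak. Lack of self-averaging

### A. Fixed temperature

Let $m_+$ be the spontaneous magnetization, that is, the mean spin in the infinite-volume plus state. The ordered phase is the set of $(T,\Delta)$ with $m_+>0$.

**Theorem 1.** *Fix any $T,\Delta>0$.*

*(a) For either boundary condition, $[\chi]\asymp N^{1/2}$ if and only if $\liminf_L[\langle m^2\rangle]>0$. In that case $\liminf_LR_\chi>0$.*

*(b) For wired boundary conditions, $m_+>0$ implies $[\chi]\asymp N^{1/2}$ and $R_\chi\asymp N^{1/2}$.*

*Proof of (a).* Equation (5) gives the upper bound and the "only if" statement.

Suppose that $\liminf[\langle m^2\rangle]>0$. Since $[\langle m;m\rangle]\to0$, we have $[\,|\langle m\rangle|\,]\ge a$ for some $a>0$. Lemma 2 with $k=2\Delta/a$ gives $[\langle m\rangle]_s\ge a/2$ at $s=\Gamma k/\sqrt N$.

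Let $\psi(Y)$ be the conditional mean of $\langle m\rangle$ given $Y$. It is odd, nondecreasing and bounded by one. The biased density depends only on $Y$, so $[\psi]_s=[\langle m\rangle]_s$. By (3), $[\,|\psi|\,]\ge[\psi^2]\ge c$. Since $|\psi|$ increases with $|Y|$,

$$[\langle m\rangle Y]=[\,|\psi|\,|Y|\,]\ge[\,|\psi|\,]\,[\,|Y|\,]\ge c\sqrt N .$$

Equation (4) now gives $[\chi]\ge c_1\sqrt N$.

The same equation gives $\int_0^1[\chi]_s\,ds\le\Gamma$. With $K=2\Gamma/c_1$, some $s\le K/\sqrt N$ therefore satisfies $[\chi]_s\le[\chi]/2$. Applying the last inequality in (3) to $u=\chi-[\chi]$ yields $R_\chi\ge e^{-K^2}/4$.

*Proof of (b).* Let $m^\pm$ be the thermal mean of $m$ given that the boundary spin is $\pm1$. Both are increasing functions of $\varepsilon$.

Monotonicity in the volume gives $[m^+]\to m_+$. It also bounds $m^+$ from below by the spatial average of the infinite-volume plus magnetizations, which tends to $m_+$ by the ergodic theorem. Hence $m^\pm\to\pm m_+$ in probability. Moreover,

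$$m^-\le\langle m\rangle\le m^+,\qquad\langle m^2\rangle\ge\min\{(m^+)^2,(m^-)^2\}.$$

Together with $[\langle m;m\rangle]\to0$, this shows that $|\langle m\rangle|\to m_+$ in probability. Part (a) gives $[\chi]\asymp\sqrt N$.

Let $f=\mathbf 1\{\langle m\rangle>0\}$. Call $x$ *pivotal* for an increasing indicator $u$ if $D_xu=1$. By (3), the mean number of pivotal sites is $2[uY]$. Since $\langle m\rangle-m_+(2f-1)\to0$ in $L^2$, Eq. (5) gives

$$2[fY]\ge c\sqrt N . \tag{7}$$

If $x$ is pivotal for $f$, then $|\langle m\rangle|\le D_x\langle m\rangle\le\frac\kappa2\langle m;m\rangle^{1/2}$ by Lemma 1. Thus

$$\langle m;m\rangle\ge\frac{\langle m^2\rangle}{1+\kappa^2/4}\qquad\text{whenever $f$ has a pivotal site.} \tag{8}$$

We must still show that $\langle m^2\rangle$ is not small on these rare samples. Introduce the increasing indicators

$$a^+=\mathbf 1\{m^+\ge m_+/2\},\qquad a^-=\mathbf 1\{m^->-m_+/2\},\qquad\tilde f=\max\{fa^+,a^-\}.$$

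In probability, $a^+\to1$, $a^-\to0$ and $\tilde f-f\to0$. By Cauchy–Schwarz, $[a^\pm Y]=o(\sqrt N)$ and $2[\tilde fY]\ge c\sqrt N$. On average, therefore, at least $c\sqrt N$ sites are pivotal for $\tilde f$ but for neither of $a^\pm$.

Such a site is pivotal for $f$, and its existence forces $a^+=1$ and $a^-=0$. Hence $\langle m^2\rangle\ge m_+^2/4$ on that sample. There are only $N$ sites, so (8) implies

$$\mathbb P(\langle m;m\rangle\ge c)\ge cN^{-1/2}. \tag{9}$$

Thus $[\chi^2]\ge cN^{3/2}$. Conversely, $\chi\le\beta N$ gives $[\chi^2]\le\beta N[\chi]\le CN^{3/2}$. ∎

### B. Sample maxima

From now on the boundary conditions are periodic. The two averaging procedures compared in Ref. [2] concern

$$[\chi]^*=\max_{T\ge T_0}[\chi(T)]\qquad\text{and}\qquad\chi^*=\max_{T\ge T_0}\chi(T).$$

A cutoff $T_0>0$ is necessary, because a sample with ground states of different magnetization has $\chi\to\infty$ as $T\to0$. The range $T\ge T_0$ includes the critical region, about which nothing will be assumed.

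We say that the model is *regularly ordered below $T_1$* if the following holds. There are a constant $m_0>0$, numbers $m_L(T)\in[m_0,1]$, and nonempty increasing sets $\Omega=\Omega_L$ of configurations such that, uniformly on compact subsets of $(0,T_1]$:

**(O)** $[\mu(\Omega\cup-\Omega)]=1-o(1/N)$, and $[\mu(|m-m_L|>\eta\mid\Omega)]=o(1/N)$ for every $\eta>0$.

**(E)** The sample-to-sample variance of $\langle\mathcal H\mid\Omega\rangle$ is $O(N)$.

One may think of $\Omega=\{m\ge0\}$. Then (O) says that the order-parameter distribution has two sharp peaks, and (E) says that the energy of a single phase is strongly self-averaging.

**Theorem 2.** *Let $0<\Delta<2d$, and suppose that the model is regularly ordered below $T_1$. Then $R_{\chi(T)}\asymp L^{d/2}$ for each $T\le T_1$. Moreover, there is $T_*>0$ such that, for every $T_0\in(0,T_*]$,*

$$[\chi]^*\asymp L^{d/2},\qquad[\chi^*]\asymp L^d,\qquad R_{\chi^*}\asymp1 .$$

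*With probability bounded away from zero, the sample maximum is attained at a temperature at most $T_1/2$. Only the lower bound on $R_{\chi^*}$ uses* (E).

*Proof.* **Step 1: fixed temperature.** Let $T\le T_1$. By (O) and symmetry,
$$[\mu(|\,|m|-m_L|>\eta)]=o(1/N).$$
Hence $\langle m^2\rangle-m_L^2\to0$ in probability, and $\mathbb P(\langle m^2\rangle<m_0^2/2)=o(1/N)$.

Theorem 1(a) gives $[\chi]\asymp\sqrt N$. Together with (5), this proves $[\chi]^*\asymp\sqrt N$ for any $T_0\le T_1$.

Let $s_T=1$ if $\langle m\rangle_T>0$, and $s_T=-1$ otherwise. Since $[\langle m;m\rangle]\to0$,

$$\langle m\rangle_T-m_L(T)s_T\to0\quad\text{in }L^2 . \tag{10}$$

Equations (7) and (8) follow as before, so $f$ has a pivotal site with probability at least $cN^{-1/2}$. Discarding the event $\langle m^2\rangle<m_0^2/2$ gives (9). Hence $R_\chi\asymp\sqrt N$.

**Step 2: all temperatures at once.** Fix $T_0<T_1$ and a small $\eta>0$. Cover $\mathcal I=[1/T_1,1/T_0]$ by a grid of $O(N)$ points with spacing at most $1/N$. Since $|\mathcal H|\le(d+\Delta)N$, moving $\beta$ to the nearest grid point changes any Gibbs probability, conditional or not, by at most a factor $e^{2(d+\Delta)}$. Let $\bar m$ be the value of $m_L$ at that point.

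By (O), Markov's inequality and a union bound, there is an event $\mathcal U$ with $\mathbb P(\mathcal U)\to1$ on which

$$\mu(\Omega\cup-\Omega)\ge1-\eta,\qquad\mu(|m\mp\bar m|>\eta\mid\pm\Omega)\le\eta\qquad\text{for all }\beta\in\mathcal I .$$

Define $\Phi_\beta=\ln\big(\mu(\Omega)/\mu(-\Omega)\big)$. On $\mathcal U$, for every $\beta\in\mathcal I$,

$$\langle m^2\rangle\ge m_0^2/2,\qquad\text{and}\qquad\Phi_\beta\ge\ln(1/\eta)\ \Longrightarrow\ \langle m;m\rangle\le13\eta . \tag{11}$$

The implication holds because its premise gives $\mu(|m-\bar m|>\eta)\le3\eta$.

**Step 3: a positive fraction of the samples reverse.** Put $T_2=m_0^2T_1/4$. Lemma 3(a), Step 1 and (10) give $[s_{T_2}W]\ge c_2\sqrt N$ for some $c_2>0$. By Lemma 3(b) and (10), we can fix $T_*<T_2$ so small that $[s_{T_*}W]\le\frac12c_2\sqrt N$ for large $L$. Therefore

$$\tfrac12c_2\sqrt N\le[(s_{T_2}-s_{T_*})W]\le2\,\mathbb P(s_{T_2}\ne s_{T_*})^{1/2}\,\big((2n)^dN\big)^{1/2}.$$

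The two signs thus differ with probability at least $c$. When they do, continuity gives a temperature in $[T_*,T_2]$ at which $\langle m\rangle=0$. On $\mathcal U$, the susceptibility at that temperature is at least $Nm_0^2/(2T_2)$. For $T_0\le T_*$ we conclude that

$$\mathbb P(\chi^*\ge2N/T_1)\ge c . \tag{12}$$

Since $\chi(T)\le N/T$ always, this proves $[\chi^*]\asymp N$, the bound $R_{\chi^*}\le C$, and the statement on the location of the maximum.

**Step 4: a positive fraction never reverse.** Put $\tau=\tanh(2\beta\Delta)$, $a_x=\langle\sigma_x\mid\Omega\rangle$ and $b_x=\langle\sigma_x\mid-\Omega\rangle$. FKG gives $a_x\ge b_x$. Reversing $\varepsilon_x$ multiplies the Gibbs weights by a constant times $1-\varepsilon_x\tau\sigma_x$. Hence

$$D_x\Phi=\left|\ln\frac{1-\varepsilon_x\tau a_x}{1-\varepsilon_x\tau b_x}\right|,\qquad\frac\tau2(a_x-b_x)\le D_x\Phi\le4\beta\Delta .$$

In particular, $\Phi$ is an increasing function of $\varepsilon$. It is also odd.

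By (3) and (O), $[\Phi Y]\ge\frac\tau2N[\langle m\mid\Omega\rangle]\ge cN$, so $[\Phi^2]\ge cN$. McDiarmid's inequality gives $[\Phi^4]\le CN^2$. The Paley–Zygmund inequality and symmetry then provide $b>0$ such that

$$\mathbb P(\Phi_\beta\ge b\sqrt N)\ge b\qquad\text{for all }\beta\in\mathcal I .$$

The derivative $\partial_\beta\Phi=\langle\mathcal H\mid-\Omega\rangle-\langle\mathcal H\mid\Omega\rangle$ has mean zero by symmetry. By (E), its $L^2$ norm is at most $C\sqrt N$. The mean oscillation of $\Phi$ on an interval of length $\delta$ is therefore at most $C\delta\sqrt N$.

Divide $\mathcal I$ into $k$ equal intervals, with $k$ large but independent of $L$. By Markov's inequality, on each interval the event $\{\min_\beta\Phi_\beta\ge b\sqrt N/2\}$ has probability at least $b/2$. These events are increasing in $\varepsilon$. By Harris' inequality, they all occur with probability at least $(b/2)^k$.

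Choose $\eta\le T_0/(13T_1)$. On the intersection of these events with $\mathcal U$, Eq. (11) gives $\chi(T)\le N/T_1$ for $T_0\le T\le T_1$. For $T\ge T_1$ this bound is automatic. Thus

$$\mathbb P(\chi^*\le N/T_1)\ge c . \tag{13}$$

Equations (12) and (13) show that the variance of $\chi^*$ is at least $cN^2$. Since $\chi^*\le N/T_0$, we obtain $R_{\chi^*}\ge c$. ∎

### C. Weak randomness

**Theorem 3.** *For every $d\ge3$ there are $\Delta_0,T_1>0$ such that the model is regularly ordered below $T_1$ for all $0<\Delta\le\Delta_0$. For these $\Delta$, the conclusions of Theorem 2 hold unconditionally.*

*Proof.* Distances and diameters refer to the maximum norm, and sites at distance one are called $*$-adjacent. Let $\Omega$ be the increasing set of configurations in which every $*$-connected cluster of minus spins has diameter less than $L/4$. Put $\nu=\mu(\cdot\mid\Omega)$ and $m_L=[\nu(m)]$. We use Lemma 4 with $C_0$ large enough for the walks below and $\delta$ small.

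**Step 1: the weight of $\Omega\cup-\Omega$.** A contour is a connected component of the union of the closed faces dual to broken bonds. Call it small if its diameter is less than $L/8$, and large otherwise. A small contour lifts to $\mathbb R^d$, where it bounds a unique finite union of unit cubes. Reverse the spins in these sets for all small contours. In the resulting configuration $\sigma'$, only the large contours remain.

If there are no large contours, $\sigma'$ is constant, say plus. Every minus cube of $\sigma$ then lies in the hull of a contour, meaning the contour together with the bounded components of its complement. Hulls of distinct contours are disjoint or nested. Each minus $*$-cluster therefore lies in one hull, and $\sigma\in\Omega$.

Otherwise, let $A$ be the smaller of the plus and minus sets of $\sigma'$, and let $n=|\partial A|\ge L/8$. There are at most $8n/L$ large contours. Traversing each along a spanning tree, and joining them by paths of length at most $dL$, shows that $A\in\mathcal A_n(0)$. Lemma 4, with $\Xi$ the set of all configurations, gives
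$$1-[\mu(\Omega\cup-\Omega)]\le Ce^{-cL^{1/4}} .$$

**Step 2: minus clusters under $\nu$.** Let $\sigma\in\Omega$, and let $\mathcal C$ be a minus $*$-cluster containing $x$. Lift it to $\mathbb Z^d$, and let $A$ be the complement of the unbounded nearest-neighbour component of $\mathbb Z^d\setminus\mathcal C$. All bonds of $\partial A$ are broken, and $n=|\partial A|\ge\operatorname{diam}\mathcal C$.

By Kesten's boundary-connectivity lemma [19], the sites outside $A$ that are $*$-adjacent to $\mathcal C$ form a nearest-neighbour connected set. This set contains the outer endpoints of $\partial A$. Each of its sites is within distance one of $\partial A$, so it has at most $Cn$ sites. Thus $A\in\mathcal A_n(x)$.

Any site outside $A$ that is $*$-adjacent to $A$ is also $*$-adjacent to $\mathcal C$, and hence carries a plus spin. To see this, join the two sites by a lattice path within a unit cube and take its last site in $A$. It follows that $\sigma^A\in\Omega$. Lemma 4 with $\Xi=\Omega$ gives

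$$[\nu(x\text{ lies in a minus $*$-cluster of diameter}\ge r)]\le\delta\sum_{n\ge r}e^{-n^{1/4}} . \tag{14}$$

For small $\delta$, the case $r=0$ yields $m_L\ge\frac12$.

**Step 3: locality.** Let $U$ contain at most four sites, and let $U_r$ be its $r$-neighbourhood. Write $\mu_D^+$ for the Gibbs measure in $D$ with plus boundary conditions. We claim that every bounded function $g$ of the spins in $U$ satisfies

$$\big[\,|\nu(g)-\mu^+_{U_r}(g)|\,\big]\le C\|g\|_\infty e^{-cr^{1/4}},\qquad6\le r\le L/200 . \tag{15}$$

By linearity, it suffices to consider increasing $g$ with values in $[0,1]$.

Let $V$ consist of $\Lambda\setminus U_{3r}$ and all sites joined to it by a $*$-path whose sites in $U_{3r}$ are minus. Let $D$ be the set of sites at distance at least two from $V$. The event $\{D=D_0\}$ depends only on spins outside $D_0$, and it forces all exterior $*$-neighbours of $D_0$ to be plus. The $*$-components of $D_0$ have diameter less than $L/4$, so the spins in $D_0$ do not affect membership of $\Omega$. Their conditional law under $\nu$ is therefore $\mu^+_{D_0}$.

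Put $p_r=\nu(U_r\not\subset D)$. Monotonicity in the domain gives

$$\mu^+_{U_{3r}}(g)-p_r\le\nu(g)\le\mu^+_{U_r}(g)+p_r .$$

If $U_r\not\subset D$, a minus cluster of diameter at least $r$ meets $U_{r+1}$. By (14), $[p_r]\le Ce^{-cr^{1/4}}$. Using the upper bound at $r$ and the lower bound at $\lfloor r/3\rfloor$ proves (15).

**Step 4: completion of (O).** Expand $[\nu((m-m_L)^4)]$ as a sum over four sites, and take $r=\lfloor L^{1/4}\rfloor$.

Suppose that one site is farther than $2r+1$ from the other three. Then $\mu^+_{U_r}$ factorizes, and the two factors depend on disjoint sets of fields. By (15) and translation invariance, the isolated factor has mean $O(e^{-cr^{1/4}})$, and the same bound holds for the whole term.

There are $O(N^2r^{2d})$ other terms. Hence $[\nu((m-m_L)^4)]=O(N^{-3/2})$, and Markov's inequality completes the proof of (O).

**Step 5: proof of (E).** Let $g$ be a spin or a nearest-neighbour product at large distance $R$ from $x$. Apply (15) to $\sigma_x$, $g$ and $\sigma_xg$, with $r=\lfloor R/200\rfloor$. Factorization gives
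$$[\,|\mathrm{Cov}_\nu(\sigma_x,g)|\,]\le Ce^{-cR^{1/4}} .$$
These covariances are bounded, so their $L^2$ norms also decay as a stretched exponential. Summing over the terms of $\mathcal H$ gives $[\mathrm{Cov}_\nu(\sigma_x,\mathcal H)^2]\le C$.

Reversing $\varepsilon_x$ changes $\mathcal H$ by $2\Delta$ in absolute value and tilts $\nu$ by $e^{-2\beta\Delta\varepsilon_x\sigma_x}$. Consequently
$$|D_x\nu(\mathcal H)|\le2\Delta+\kappa\,|\mathrm{Cov}_\nu(\sigma_x,\mathcal H)| .$$
The Efron–Stein inequality now gives (E). ∎

## IV. Summary and outlook

In the bimodal RFIM, long-range order is incompatible with a self-averaging susceptibility, whatever the disorder strength. With wired boundary conditions the relative variance grows as $L^{d/2}$ at every point of the ordered phase.

On the torus, under (O) and (E) and for a small cutoff $T_0$, the two averages of the peak compared in Ref. [2] differ by a factor of order $L^{d/2}$, and the sample maximum is not self-averaging. In three dimensions, $[\chi]^*\asymp L^{3/2}$ and $[\chi^*]\asymp L^3$. These powers come from the ordered phase and carry no information on critical exponents. A positive fraction of the samples have their highest peak far below the transition, so this peak is not a consistent estimator of the critical temperature.

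Several questions remain. Properties (O) and (E) are proved here only for weak disorder, so at the simulated value $\Delta=2$ Theorem 2 is conditional. We bound $R_{\chi^*}$ on both sides but do not show that it converges. The values reported in Refs. [2,3] were measured in a temperature range around the transition. Maxima restricted to such a range, as well as those of the specific heat, are not covered by our results.

## References

[1] Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[2] N. G. Fytas and A. Malakis, *A new comprehensive study of the 3D random-field Ising model via sampling the density of states in dominant energy subspaces*, arXiv:cond-mat/0509566.

[3] N. G. Fytas and A. Malakis, *Scaling and self-averaging in the three-dimensional random-field Ising model*, arXiv:1011.4823.

[4] G. Parisi and N. Sourlas, Phys. Rev. Lett. **89**, 257204 (2002).

[5] Y. Wu and J. Machta, Phys. Rev. B **74**, 064418 (2006).

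[6] I. Dayan, M. Schwartz and A. P. Young, J. Phys. A **26**, 3093 (1993).

[7] C. Lucibello, F. Morone, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, *Anomalous finite size corrections in random field models*, arXiv:1406.6577.

[8] J. Bricmont and A. Kupiainen, Commun. Math. Phys. **116**, 539 (1988).

[9] J. Ding and Z. Zhuang, *Long range order for random field Ising and Potts models*, arXiv:2110.04531.

[10] J. Ding, Y. Liu and A. Xia, *Long range order for three-dimensional random field Ising model throughout the entire low temperature regime*, arXiv:2209.13998.

[11] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[12] S. Chatterjee, *Absence of replica symmetry breaking in the random field Ising model*, arXiv:1404.7178.

[13] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[14] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).

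[15] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[16] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[17] J. T. Chalker, J. Phys. C **16**, 6615 (1983).

[18] D. S. Fisher, J. Fröhlich and T. Spencer, J. Stat. Phys. **34**, 863 (1984).

[19] Á. Timár, *Boundary-connectivity via graph theory*, Proc. Amer. Math. Soc. **141**, 475 (2013).
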